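\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the failure of degree theory and Morse theory\\ for strongly polyconvex systems\footnote{MSC 35J57, 35J50, 47H11, 49J45, 58E05}}
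\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the basic topological existence theorems of nonlinear analysis are false for elliptic systems with a strongly polyconvex principal part. In every dimension $N\geq2$ there is a smooth, strongly polyconvex integrand $W$ such that, on every bounded smooth domain and for a suitable smooth bounded $g$, the natural boundary value problem for $-\Div DW(\nabla u)+u=g(x,u)$ has no weak solution. Variational lower order terms yield coercive functionals with exactly two critical points, both of them nondegenerate global minimizers. More generally, the number of critical points of each Morse index can be prescribed at will, as long as there is a minimizer. Both results carry over to the Dirichlet problem, with an integrand which also depends on $x$ and $u$.
\end{abstract}

\tableofcontents

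\section{Introduction}

Our point of departure is the article of Kr\"omer and Lilli \cite{KL}, which continues work of Rabier and Stuart \cite{RS} and of Gebran and Stuart \cite{GS}. Behind these papers stands the wish to solve quasilinear elliptic systems by degree theory and global continuation or, in the variational case, by min-max methods. In spaces such as $W^{2,p}$, this requires a priori bounds which are rarely available for systems. For that reason \cite{KL} turns to the weak setting. There, the bounds follow from coercivity, and the difficulty moves to properness or to the Palais--Smale condition. The same issues arise in elasticity, see the continuation theory of Healey and Simpson \cite{HS} and Ball's question about general methods for finding equilibria other than global minimizers \cite{Ba02}.

For monotone and strictly quasimonotone principal parts, the weak approach is successful \cite{LL,Br,Sk,Zh88,La}. The natural ellipticity conditions for systems, however, are quasiconvexity and polyconvexity \cite{Ba77}. Under these, regularity and compactness of solutions can fail, as shown by M\"uller and \v Sver\'ak \cite{MS} and Sz\'ekelyhidi \cite{Sz}; see also \cite{LY}. Those examples have too many solutions. They obstruct the usual proofs of the topological existence theorems, but leave open whether the conclusions survive. After all, minimizers exist whether or not the Palais--Smale condition holds.

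We prove that the conclusions do not survive. For $N\geq2$ and $M\geq7$, we construct a strongly polyconvex $W_M:\RR^{M\times N}\to\RR$ such that $W_M(\xi)-\frac12|\xi|^2$ is smooth and bounded together with all its derivatives. On every bounded smooth domain $\Omega\subset\RR^N$, the problem
\begin{equation}\label{introBVP}
 -\Div DW_7(\nabla u)+u=g(x,u)\ \text{ in }\Omega,\qquad DW_7(\nabla u)\nu=0\ \text{ on }\partial\Omega
\end{equation}
has \emph{no weak solution in $W^{1,2}$} for a suitable smooth $g$ which is bounded together with all its derivatives (Theorem~\ref{thm:nosol}). Hence the Leray--Lions theorem and the Leray--Schauder principle fail for this class of operators, and no degree can be defined for it. Moreover, with a smooth bounded $G$, the coercive functional
\begin{equation}\label{introE}
 \int_\Omega W_M(\nabla u)+\tfrac12|u|^2+G(x,u)\,dx,\qquad u\in W^{1,2}(\Omega;\RR^M),
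\end{equation}
can have \emph{exactly two critical points, both nondegenerate global minimizers}. Thus the mountain pass theorem and the three critical points theorem \cite{AR,PS} fail as well. In fact, every finite list of Morse indices which contains $0$ is the list of indices of all critical points of such a functional (Theorem~\ref{thm:morse}). Of the Morse relations, only the existence of a minimizer remains. The Dirichlet versions of these results (Theorem~\ref{thm:dir}) fall within the framework of \cite{KL}. They show that strong polyconvexity cannot take the place of properness there.

The construction does not use convex integration, since we have to control all weak solutions, including irregular ones. Our integrand has a noncompact manifold of explicit, stable, stress-free solutions. It contains a curve $v_s$ which oscillates faster and faster as $s\to\infty$, and whose weak limit is not a solution. We add one scalar unknown $\rho$ and a lower order coupling which pushes $\rho$ to the right in a thin tube around this curve, and to the left everywhere else. In this way, solutions far from the curve are excluded without being known. A nonlinear G\aa rding inequality excludes solutions in the region where the force changes its sign. The result is a mountain pass whose saddle point has been moved to $s=\infty$.

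Several ingredients have predecessors. The use of three plane waves, a cubic form and a penalty on the distance from a subspace goes back to \v Sver\'ak \cite{Sv}, and the torus $K$ of Section~\ref{sec:example} comes from the complex version of his example, cf.~\cite{Mu}. Strongly polyconvex integrands with a well on a different torus in $\RR^{6\times2}$ were recently constructed by Guerra and Tione \cite{GT}, in order to obtain a singular minimizer. We need more than a well, namely a global monotonicity inequality at its points which remains valid up to a free boundary. The passage from such frozen inequalities to estimates around smooth solutions is in the spirit of Zhang \cite{Zh92}. Our examples have at least seven components, and in the Dirichlet case the integrand depends on $(x,u)$ and is not smooth up to $\partial\Omega$. We do not settle the Dirichlet problem for autonomous integrands, nor the case of three-dimensional elasticity.

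In Section~\ref{sec:abstract}, the mountain pass is constructed under three abstract hypotheses on the integrand. A strongly polyconvex integrand satisfying them is given in Section~\ref{sec:example}, with the help of a compensated compactness estimate proved in the appendix. The main results are deduced in Sections~\ref{sec:sys}--\ref{sec:dir}.

\subsection{Notation and preliminaries}

Throughout, $N\geq2$ and $\Omega\subset\RR^N$ is a bounded domain with boundary of class $C^\infty$. We write $C_b^\infty$ for the smooth functions which are bounded together with all their derivatives. An integrand $W$ is \emph{strongly polyconvex} if $W(\xi)-\eps|\xi|^2$ is a convex function of the minors of $\xi$ for some $\eps>0$. The two boundary conditions are treated simultaneously by means of a weight $a$:
\begin{itemize}
\item[(N)] $a:=|\Omega|^{-1/2}$, $m:=1$ and $X:=W^{1,2}(\Omega)$;
\item[(D)] $a>0$ is the first Dirichlet eigenfunction of $-\Delta$ with $\int_\Omega a^2\,dx=1$, $m$ is its eigenvalue, and $X:=\{v\mid av\in W_0^{1,2}(\Omega)\}$.
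\end{itemize}
In both cases $d\mu:=a^2dx$ is a probability measure on $\Omega$. The scalar product and the norm of $L^2(\mu)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|v\|_X^2:=\|v\|^2+\|\nabla v\|^2$. The letter $X$ is also used for vector-valued functions. We fix $q:=N+1$, and suprema and oscillations are essential ones. A smooth critical point of a functional on $X$ is \emph{nondegenerate} if its second variation induces an isomorphism $X\to X'$. In case (D), integration by parts and density give the classical identity
\begin{equation}\label{ground}
 \int_\Omega|\nabla(av)|^2\,dx=\|\nabla v\|^2+m\|v\|^2\qquad\text{for }v\in X.
\end{equation}

\begin{lem}\label{lem:X}
In both cases, the following holds.
\begin{enumerate}
\item $X$ is a Hilbert space, compactly embedded in $L^2(\mu)$, with $C^\infty(\Ob)$ as a dense subspace. Moreover, $\|y\|\leq C\|\nabla y\|$ if $y\in X$ and $\int y\,d\mu=0$.
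\end{enumerate}
Let now $y\in X$ and $h\in L^2(\mu)$ satisfy $(\nabla y,\nabla\zeta)=(h,\zeta)$ for every $\zeta\in X$.
\begin{enumerate}\setcounter{enumi}{1}
\item We have $\int h\,d\mu=0$ and $\osc y\leq C\|h\|_{L^q(\mu)}$.
\item If $R>0$ and $h\cdot y<0$ a.e.\ on $\{|y|>R\}$, then $|y|\leq R$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is standard in case (N). In case (D) it follows from \eqref{ground} and Rellich's theorem. For (ii), test with constants, and normalize $\int y\,d\mu=0$, so that $\|y\|\leq C\|h\|$. In case (N), the $W^{2,q}$ estimate for the Neumann problem applies. In case (D), $ay\in W_0^{1,2}$ solves $-\Delta(ay)=m\,ay+ah$, whence $\|ay\|_{C^1(\Ob)}\leq C\|ah\|_{L^q(dx)}\leq C\|h\|_{L^q(\mu)}$. This suffices because $a\geq c\dist(\cdot,\partial\Omega)$ by Hopf's lemma. For (iii), take $\zeta=\vartheta(|y|)y$, where $\vartheta$ is smooth, nondecreasing, zero exactly on $[0,R]$ and eventually constant. Then $\nabla y:\nabla\zeta\geq0$.
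\end{proof}

\section{An abstract mountain pass without critical points}\label{sec:abstract}

Fix unit vectors $k_1,k_2,k_3\in\RR^N$ with $k_1+k_2+k_3=0$, and identify $\RR^6$ with $\CC^3$. For parameters $\lam=(s,\theta,v^0)\in(0,\infty)\times\RR^3\times\CC^3$ with $\theta_1+\theta_2+\theta_3=0$, let
\[
 V_\lam(x):=v^0+\frac1{is}\Big(e^{i(sk_j\cdot x+\theta_j)}\Big)_{j=1,2,3},\qquad v_s:=V_{(s,0,0)},\qquad v_*:=v_8 .
\]
Note that $|v_s|=\sqrt3/s$. The derivative $\dot V$ of $\lam\mapsto V_\lam$ in the direction $(\dot s,\dot\theta,\dot v^0)$ satisfies
\begin{equation}\label{tangent}
 \nabla\dot V_j=i(\dot s\,k_j\cdot x+\dot\theta_j)\,e^{i(sk_j\cdot x+\theta_j)}k_j .
\end{equation}
Hence $\lam\mapsto V_\lam$ is an immersion into $L^2(\mu)$. Its tangent spaces are denoted by $T_\lam\subset C^\infty(\Ob;\CC^3)$. Given $W:\RR^{6\times N}\to\RR$, let
\[
 I(v):=\int W(\nabla v)\,d\mu,\qquad I''(v)[\phi,\zeta]:=\int D^2W(\nabla v)[\nabla\phi,\nabla\zeta]\,d\mu .
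\]
In this section we assume that
\begin{align}
 &W-\tfrac12|\cdot|^2\in C_0^\infty(\RR^{6\times N})\quad\text{and}\quad DW(0)\neq0,\tag{W:0}\label{W0}\\[1ex]
 &\begin{aligned}
 &I'(V_\lam)=0\text{ and }I''(V_\lam)[\phi,\phi]\geq0\text{ for all $\lam$ and all }\phi\in X,\\
 &\text{with equality if and only if }\phi\in T_\lam,
 \end{aligned}\tag{W:1}\label{W1}\\[1ex]
 &\begin{aligned}
 &I'(V_\lam+\phi)[\phi]\geq c\|\nabla\phi\|^2-C\|\phi\|^2\text{ for all }\phi\in X,\\
 &\text{with constants $c,C>0$ which are locally uniform in }\lam .
 \end{aligned}\tag{W:2}\label{W2}
\end{align}
No smallness of $\phi$ is required in \eqref{W2}. The lower order terms are built from a smooth function $P:\RR^6\to\RR$ with $P(v)=0$ for $|v|\leq1$ and $P(v)=\frac m2|v|^2$ for $|v|\geq2$, and from
\[
 \chi(v):=\frac{|v|^2}{1+|v|^2},\qquad D\chi(v)=\frac{2v}{(1+|v|^2)^2}.
\]
We have $|D\chi|\leq\min\{1,2\sqrt\chi\}$, and $D\chi$ has Lipschitz constant $2$. A deep well around $v_*$ removes all other solutions:

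\begin{prop}\label{prop:well}
Assume \eqref{W0}--\eqref{W2}. There is a $B\geq1$ such that
\begin{equation}\label{well}
 I'(v_*+\phi)[\phi]+\big(DP(v_*+\phi)+B\,D\chi(\phi),\phi\big)>0\quad\text{for every }\phi\in X\setminus\{0\}.
\end{equation}
Let $\Gamma_0(x,v):=P(v)+2B\chi(v-v_*(x))$ and $J(v):=I(v)+\int\Gamma_0(x,v)\,d\mu$. Then $v_*$ is the only critical point of $J$, it is the global minimizer, and $J''(v_*)$ is coercive on $X$.
\end{prop}

Consequently, $J(v)-\frac12t^2$ has a single critical point in $X\times\RR$, a saddle of index one. The main result of this section removes it by a bounded perturbation, even if $t$ is replaced by a function of small oscillation.

\begin{thm}[Removal of a saddle point]\label{thm:pass}
Assume \eqref{W0}--\eqref{W2}. There are $R,\eps_0>0$ and $Z\in C_b^\infty(\Ob\times\RR^6\times\RR)$, with $Z(x,v,t)=0$ for $|t|\geq R$, such that
\[
 \Gamma(x,v,t):=\Gamma_0(x,v)-\tfrac12t^2+Z(x,v,t)
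\]
has the following property. No pair $(v,\rho)\in X\times L^\infty(\Omega)$ satisfies
\begin{align}
 &I'(v)[\zeta]+\big(D_v\Gamma(\cdot,v,\rho),\zeta\big)=0\quad\text{for every }\zeta\in X,\label{P1}\\
 &\int\partial_t\Gamma(x,v,\rho)\,d\mu=0,\quad\text{and}\label{P2}\\
 &\osc\rho\leq\eps_0\min\big\{1,\|\partial_t\Gamma(\cdot,v,\rho)\|_{L^q(\mu)}\big\}.\label{P3}
\end{align}
\end{thm}

\subsubsection*{Proofs of Proposition~\ref{prop:well} and Theorem~\ref{thm:pass}}

\begin{proof}[Proof of Proposition~\ref{prop:well}]
Suppose that \eqref{well} fails for $B=n$ and some $\phi_n\neq0$, for every $n\in\NN$. Since $DW(\xi)-\xi$ and $DP(v)-mv$ are bounded and $D\chi(\phi)\cdot\phi\geq0$, the sequence $\phi_n$ is bounded in $X$. Since $DP$ is Lipschitz and $DP(v_*)=0$, \eqref{W2} gives
\[
 c\|\nabla\phi_n\|^2+2n\int\frac{|\phi_n|^2}{(1+|\phi_n|^2)^2}\,d\mu\leq C\|\phi_n\|^2 .
\]
Along a subsequence, therefore, $\phi_n\to\phi$ and $\phi_n/\|\phi_n\|\to\psi$ in $L^2(\mu)$ and a.e., with $\|\psi\|=1$. Fatou's lemma yields $\int|\psi|^2(1+|\phi|^2)^{-2}d\mu=0$, a contradiction.

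By \eqref{well}, $J$ has a positive derivative along every open ray emanating from $v_*$. Finally, $J''(v_*)[\phi,\phi]=I''(v_*)[\phi,\phi]+4B\|\phi\|^2$ is coercive by \eqref{W1} and the linearization of \eqref{W2}.
\end{proof}

The key to Theorem~\ref{thm:pass} is the next estimate, which concerns a well of depth $b$ around $v_s$. It is essential that its constant does not deteriorate as $b\to0$.

\begin{prop}\label{prop:rigid}
Assume \eqref{W0}--\eqref{W2}. For each $\ell\in\NN$ there is a $\delta_\ell>0$ with the following property. Let $s\in[1,\ell]$, $b\in(0,\ell]$, $\|v\|_X\leq\ell$ and $\phi:=v-v_s$, with $\int\chi(\phi)\,d\mu\leq\delta_\ell$. Let $e,\cR\in L^2(\mu)$, where $|\cR|\leq\ell|\phi|$ in $\Omega$ and $\cR=0$ on $\{|\phi|\leq1/\ell\}$. If
\begin{equation}\label{rigeq}
 I'(v)[\zeta]+(\cR+F,\zeta)=0\ \text{ for every }\zeta\in X,\quad\text{where }F:=b\,(D\chi(\phi)+e),
\end{equation}
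then
\begin{equation}\label{rig}
 \delta_\ell\|\phi\|\leq\|e\|\qquad\text{and}\qquad\delta_\ell\,\mu\big(\{|\phi|>1/\ell\}\big)\leq b^2\|e\|^2 .
\end{equation}
\end{prop}

\begin{proof}
Constants may depend on $\ell$. By \eqref{W0} and \eqref{W1},
\begin{equation}\label{taylor}
 \big|I'(V_\lam+\psi)[\zeta]-I''(V_\lam)[\psi,\zeta]\big|\leq C\|\nabla\psi\|^2\|\nabla\zeta\|_{L^\infty}.
\end{equation}
The admissible $\phi$ lie in a compact subset of $L^2(\mu)$, so their squares are equiintegrable. As $\|\phi\|^2\leq(1+t^2)\int\chi(\phi)\,d\mu+\int_{\{|\phi|>t\}}|\phi|^2d\mu$ for all $t>0$, we can make $\|\phi\|$ as small as we like by decreasing $\delta_\ell$.

Choose $\lam$ to minimize $\|v-V_\lam\|$ in a small closed ball of fixed radius around $(s,0,0)$. Then $\|V_\lam-v_s\|\leq2\|\phi\|$, and the immersion property gives $|\lam-(s,0,0)|\leq C\|\phi\|$. For small $\|\phi\|$ the minimum is thus interior, and
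\[
 \psi:=v-V_\lam\perp T_\lam,\qquad\|\psi\|\leq\|\phi\|,\qquad\|V_\lam-v_s\|_{L^\infty}\leq\frac1{2\ell}.
\]
On $\{|\phi|>1/\ell\}$ we have $|\psi|\geq|\phi|/2$. Hence
\begin{equation}\label{Rsmall}
 |\cR|\leq C\min\{|\psi|,|\psi|^2\}\qquad\text{and}\qquad\mu\big(\{|\phi|>1/\ell\}\big)\leq C\|\psi\|^2 .
\end{equation}

\textbf{(i) The normal component.} We claim that
\begin{equation}\label{normal}
 \|\psi\|_X\leq C\|F\|\quad\text{if $\|\phi\|$ is small enough.}
\end{equation}
Otherwise there is a sequence of data with $\|\phi_n\|\to0$ and $\|F_n\|<\frac1n\|\psi_n\|_X$. Testing \eqref{rigeq} with $\psi_n$ and using \eqref{W2} and \eqref{Rsmall}, we get $\|\psi_n\|_X\leq C\|\psi_n\|\to0$. Along a subsequence, $\lam_n\to\lam_\infty$, and $\psi_n/\|\psi_n\|\to\psi_\infty$ weakly in $X$ and strongly in $L^2(\mu)$. Thus $\|\psi_\infty\|=1$ and $\psi_\infty\perp T_{\lam_\infty}$. Divide \eqref{rigeq} by $\|\psi_n\|$. By \eqref{taylor} and \eqref{Rsmall}, we obtain $I''(V_{\lam_\infty})[\psi_\infty,\zeta]=0$ for $\zeta\in C^\infty(\Ob)$, and hence for all $\zeta\in X$. Now \eqref{W1} gives $\psi_\infty\in T_{\lam_\infty}$, which is impossible.

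\textbf{(ii) The tangential component.} We claim that $\|\phi\|\leq C\|e\|$ if $\|\phi\|$ is small enough. Otherwise there is a sequence of data with $d_n:=\|\phi_n\|\to0$ and $\|e_n\|<d_n/n$. Then $\|F_n\|\leq3b_nd_n$, and testing \eqref{rigeq} with $\phi_n$ yields $\|\phi_n\|_X\leq Cd_n$. Along a subsequence, $b_n\to b_\infty\geq0$, both $\lam_n$ and $(s_n,0,0)$ converge to some $\lam_\infty$, and $\phi_n/d_n\to\phi_\infty$ weakly in $X$ and strongly in $L^2(\mu)$. In particular,
\[
 \|\phi_\infty\|=1\qquad\text{and}\qquad\frac{F_n}{b_nd_n}\to2\phi_\infty\ \text{ in }L^2(\mu).
\]
Passing to the limit as in (i), we find $I''(V_{\lam_\infty})[\phi_\infty,\phi_\infty]+2b_\infty=0$, so that $\phi_\infty\in T_{\lam_\infty}$. Choose $\tau_n\in T_{\lam_n}$ with $\tau_n\to\phi_\infty$ in $C^1(\Ob)$. By \eqref{W1}, $I''(V_{\lam_n})[\,\cdot\,,\tau_n]=0$. Hence \eqref{rigeq} with $\zeta=\tau_n$, combined with \eqref{taylor}, \eqref{Rsmall} and \eqref{normal}, gives
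\[
 |(F_n,\tau_n)|\leq C\|\psi_n\|_X^2\leq Cb_n^2d_n^2 .
\]
After division by $b_nd_n$, the left hand side tends to $2$ and the right hand side to $0$. This contradiction proves the claim, which is the first estimate in \eqref{rig}. It implies $\|F\|\leq Cb\|e\|$, and the second estimate follows from \eqref{Rsmall} and \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pass}]
\textbf{(i) Choice of scales.} Let $\kappa(t):=e^{-1/t}$ for $t>0$ and $\kappa(t):=0$ for $t\leq0$, so that $0\leq\kappa,\kappa'\leq1$. Take a smooth $\vartheta:\RR\to[0,1]$ which is nonincreasing, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. For $t>0$ put
\[
 s(t):=8\Big(1+\frac{\vartheta(t)}t\Big),\qquad\bar v_t:=v_{s(t)} .
\]
Then $|\bar v_t|\leq\frac14\min\{t,1\}$, and $\bar v_t=v_*$ for $t\geq2$. As $t\to0$, each derivative of $(x,t)\mapsto\bar v_t(x)$ grows at most like a power of $1/t$.

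Let $\ell(t):=\lceil\ell_0/t\rceil$, where $\ell_0$ is a large constant which depends only on $W$, $\Omega$, $P$ and $B$ and is specified in step (v). Choose $\sigma\in C^\infty(\RR)$ with $\sigma=0$ on $(-\infty,0]$, $0\leq\sigma'\leq1$ and
\begin{equation}\label{sigma}
 0<\sigma(t)\leq\min\Big\{\frac1{10},\ \frac t2,\ \frac1{2B},\ \delta_{\ell(t)},\ \frac1{1+\|\partial_t\bar v_t\|_{L^\infty}}\Big\}\quad\text{for }0<t\leq3 .
\end{equation}
The right hand side has a positive lower bound on compact subsets of $(0,3]$, so one can take $\sigma(t)=\sum_n\alpha_n\kappa(t-\frac1n)$ with sufficiently small $\alpha_n>0$. Define $\beta=\gamma=0$ on $(-\infty,0]$ and
\[
 \beta(t):=2B\exp\Big(-\int_t^3\sigma^{-4}\Big),\qquad\gamma(t):=\int_0^t\beta\qquad\text{for }0<t\leq3 .
\]
Extend both smoothly, with $\beta\geq2B$ and $\gamma'>0$ on $[3,\infty)$, and with $\beta(t)=2B$ and $\gamma(t)=\frac12t^2$ for large $t$. Since $\sigma\leq2\sigma(t)$ on $[t,t+\sigma(t)]$, we have $\beta(t)\leq2B\exp(-\sigma(t)^{-3}/16)$ for $0<t\leq2$. Therefore
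\begin{equation}\label{flat}
 \beta(t)\leq C_n\,\sigma(t)^n\quad\text{for all }t\leq3\text{ and }n\in\NN .
\end{equation}
Each derivative of $\beta$ is bounded by $\beta$ times a power of $1/\sigma$. It follows that $\beta$ is smooth and vanishes to infinite order at $0$.

\textbf{(ii) Definition of $\Gamma$.} The function
\[
 \Gamma_1(x,v,t):=P(v)-\kappa\big(\chi(v)-t\big)+\beta(t)\chi\big(v-\bar v_t(x)\big)-\gamma(t),
\]
whose third term is zero for $t\leq0$, is smooth on $\Ob\times\RR^6\times\RR$. Choose $R\geq4$ so large that $\Gamma_1=\Gamma_0-\frac12t^2$ for $t\geq R$ and $\frac12(R-1)^2>2B+1$. Let
\[
 \Gamma:=\Gamma_1+\vartheta(t+R+1)\big(\Gamma_0-\tfrac12t^2-\Gamma_1\big).
\]
Then $Z:=\Gamma-\Gamma_0+\frac12t^2$ belongs to $C_b^\infty$ and vanishes for $|t|\geq R$, and $\Gamma=\Gamma_1$ for $t\geq-1$. Since $\Gamma_0-\frac12t^2<\Gamma_1$ for $t\leq1-R$,
\begin{equation}\label{left}
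 \partial_t\Gamma(x,v,t)>0\quad\text{if }t\leq0\text{ and }(v,t)\neq(0,0),
\end{equation}
whereas $\partial_t\Gamma$ and $D_v\Gamma$ vanish at $(v,t)=(0,0)$. For $-1\leq t\leq3$, write $\partial_t\Gamma=\kappa'(\chi(v)-t)+H$. Thus $H=0$ for $t\leq0$, and
\[
 H=\beta(t)\big[\sigma(t)^{-4}\chi-D\chi\cdot\partial_t\bar v_t-1\big]\quad\text{for }0<t\leq3,
\]
with $\chi$ and $D\chi$ evaluated at $v-\bar v_t(x)$. By \eqref{sigma},
\[
 |D\chi\cdot\partial_t\bar v_t|\leq\frac{2\sqrt\chi}{\sigma(t)}\leq\frac12+\frac{2\chi}{\sigma(t)^2}\leq\frac12+\frac{\chi}{2\sigma(t)^4},
\]
and so
\begin{equation}\label{H}
 \tfrac12\beta(t)\big[\sigma(t)^{-4}\chi-3\big]\ \leq\ H\ \leq\ \tfrac12\beta(t)\big[3\sigma(t)^{-4}\chi-1\big].
\end{equation}

Suppose now that $(v,\rho)$ satisfies \eqref{P1}--\eqref{P3}, where $\eps_0\leq1$ is small, and put $r:=\sup\rho$.

\textbf{(iii) The cases $r\leq0$ and $r>3$.} If $r\leq0$, then \eqref{P2} and \eqref{left} force $v=0$ and $\rho=0$. Equation \eqref{P1} with $\zeta(x)=DW(0)x$ then reads $|DW(0)|^2=0$, contrary to \eqref{W0}. If $r>3$, then $\rho\geq3-\eps_0\geq2$, and $\beta(\rho)\geq B$ for small $\eps_0$. Testing \eqref{P1} with $v-v_*$, we infer from \eqref{well} that $v=v_*$. But then $\partial_t\Gamma(x,v,\rho)=-\gamma'(\rho)<0$, contrary to \eqref{P2}.

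\textbf{(iv) The oscillation of $\rho$ if $0<r\leq3$.} Abbreviate $\sigma_r:=\sigma(r)$ and $b:=\beta(r)$. We have $-1\leq\rho\leq r$, so \eqref{flat}, \eqref{H} and the monotonicity of $\sigma$ give $|H(x,v,\rho)|\leq C\sigma_r^{10q}$. By \eqref{P2}, the same bound holds for $\int\kappa'(\chi(v)-\rho)\,d\mu$. Because $0\leq\kappa'\leq1$, it follows that $\|\partial_t\Gamma(\cdot,v,\rho)\|_{L^q(\mu)}\leq C\sigma_r^{10}$, with $C$ independent of $(v,\rho)$. If $\eps_0\leq1/C$, then \eqref{P3} yields $\osc\rho\leq\sigma_r^{10}$. Using \eqref{sigma} and $0\leq\sigma'\leq1$, we obtain a.e.\ in $\Omega$
\begin{equation}\label{freeze}
\begin{gathered}
 \rho\geq\frac r2,\qquad\sigma_r^{-4}\leq\sigma(\rho)^{-4}\leq2\sigma_r^{-4},\\
 (1-2\sigma_r^6)\,b\leq\beta(\rho)\leq b,\qquad|\bar v_\rho-\bar v_r|\leq2\sigma_r^9 .
\end{gathered}
\end{equation}

\textbf{(v) Conclusion if $0<r\leq3$.} Let $\phi:=v-\bar v_r$. By \eqref{P2}, $\int H\,d\mu\leq0$. The lower bound in \eqref{H} and \eqref{freeze} give $\int\chi(v-\bar v_\rho)\,d\mu\leq6\sigma_r^4$, whence
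\[
 \int\chi(\phi)\,d\mu\leq6\sigma_r^4+2\sigma_r^9\leq\sigma_r\leq\delta_{\ell(r)} .
\]
Equation \eqref{P1} is of the form \eqref{rigeq} with
\[
 \cR:=DP(v)-\kappa'(\chi(v)-\rho)D\chi(v),\qquad e:=\frac{\beta(\rho)}bD\chi(v-\bar v_\rho)-D\chi(\phi),
\]
and $|e|\leq2\sigma_r^6+4\sigma_r^9\leq3\sigma_r^6$ by \eqref{freeze}.

We check the remaining hypotheses of Proposition~\ref{prop:rigid}. We have $s(r)\leq32/r$ and $b\leq2B$. Moreover, $|D_v\Gamma-mv|\leq C+2B$, so testing \eqref{P1} with $v$ gives $\|v\|_X\leq C_1$. At points where $DP(v)\neq0$ or $\kappa'(\chi(v)-\rho)\neq0$, we have $|v|\geq\min\{1,\sqrt{r/2}\}\geq\frac12\min\{r,1\}\geq2|\bar v_r|$. At such points, therefore,
\begin{equation}\label{far}
 |\phi|\geq\frac{|v|}2\geq\frac r{12}\qquad\text{and}\qquad|\cR|\leq C_2|\phi| .
\end{equation}
The constants $C_1$ and $C_2$ depend only on $W$, $\Omega$, $P$ and $B$, and not on $\sigma$. With $\ell_0:=32+3(2B+C_1+C_2)$, Proposition~\ref{prop:rigid} applies with $\ell=\ell(r)$. Together with \eqref{sigma}, \eqref{freeze} and \eqref{far}, it yields
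\[
 \|v-\bar v_\rho\|\leq3\sigma_r^5+2\sigma_r^9\leq4\sigma_r^5,\qquad
 \int\kappa'(\chi(v)-\rho)\,d\mu\leq9b^2\sigma_r^{11}\leq9b\,\sigma_r^{10}.
\]
We insert these estimates and the upper bound of \eqref{H} in \eqref{P2}, and arrive at
\[
 0\leq9b\,\sigma_r^{10}+3b\,\sigma_r^{-4}\cdot16\sigma_r^{10}-\frac b4 .
\]
This is false, since $b>0$ and $\sigma_r\leq\frac1{10}$.
\end{proof}

\section{An example of an admissible integrand}\label{sec:example}

The hypotheses of the previous section are compatible with strong polyconvexity.

\begin{thm}\label{thm:W}
For every $N\geq2$ there is a strongly polyconvex $W:\RR^{6\times N}\to\RR$ which satisfies \eqref{W0}--\eqref{W2} on every bounded smooth domain $\Omega\subset\RR^N$, in both cases \textup{(N)} and \textup{(D)}.
\end{thm}

\begin{rem}
The proof also shows that for every $\xi\in\RR^{6\times N}$ and every $\phi\in X$,
\[
 \int W(\xi+\nabla\phi)-W(\xi)-DW(\xi):\nabla\phi\,d\mu\geq c\|\nabla\phi\|^2-C\|\phi\|^2 ;
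\]
combine \eqref{ineq1} below with Lemma~\ref{lem:cc}. In particular, the linearization at any constant gradient satisfies G\aa rding's inequality on all of $W^{1,2}(\Omega)$. The examples are therefore not caused by a degeneracy of the natural boundary condition.
\end{rem}

\subsubsection*{Proof of Theorem~\ref{thm:W}}

For $z,w\in\CC^3$, let $\one:=(1,1,1)$, $\bar zw:=(\bar z_jw_j)_j$, $\pi(z):=\re(z_1z_2z_3)$ and
\[
 S(z,w):=\re(z_1w_2w_3+z_2w_3w_1+z_3w_1w_2),\qquad S_0(w):=\re\sum_{i<j}w_i\bar w_j .
\]
Expanding the products shows that
\begin{equation}\label{expand}
\begin{aligned}
 \pi(z+w)-\pi(z)-D\pi(z)w&=\tfrac23S(z,w)+\tfrac13S(z+w,w),\\
 \big(D\pi(z+w)-D\pi(z)\big)w&=S(z,w)+S(z+w,w).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:cubic}
We have $|S(z,w)|\leq|z||w|^2/\sqrt3$. Moreover, there are $c_0\in(0,\frac1{15}]$, $\alpha\in(0,1]$ and $R_0\in(\sqrt3,\frac{11}{10}\sqrt3\,]$ such that
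\[
 S(\one+w,w)\leq(1-3c_0)|w|^2+\alpha S_0(w)\qquad\text{whenever }|\one+w|\leq R_0 .
\]
\end{lem}

\begin{proof}
The first assertion follows from the Cauchy--Schwarz inequality and $\sum_{i<j}|w_i|^2|w_j|^2\leq\frac13|w|^4$. For the second, consider the compact sets
\[
 A_r:=\big\{(t,e)\in[0,\infty)\times\CC^3\ \big|\ |e|=1,\ |\one+te|\leq r\big\}.
\]
On $A_{\sqrt3}$ we have $S(\one+te,e)\leq1$. Equality requires $|e_j|^2=\frac13$ for all $j$ and
\[
 \one+te=3\,\overline{(e_2e_3,e_3e_1,e_1e_2)}=9\,\overline{e_1e_2e_3}\;e .
\]
In that case $\one$ is a complex multiple of $e$, and so $S_0(e)=1$. Hence the maximum of $S(\one+te,e)$ over the compact part of $A_{\sqrt3}$ where $S_0(e)\leq\frac12$ is less than $1$. For small $\alpha>0$ it follows that $S(\one+te,e)-\alpha S_0(e)<1$ on all of $A_{\sqrt3}$. By compactness, this persists on $A_{R_0}$ for some $R_0>\sqrt3$, with a uniform gap.
\end{proof}

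We regard $\xi\in\RR^{6\times N}$ as a triple of vectors $\xi_j\in\CC^N$ and split them as $\xi_j=z_jk_j+\xi_j^\perp$, where $z_j=z_j(\xi):=\xi_j\cdot k_j$. For $L\geq1$ let
\[
 |\xi|_L^2:=|z|^2+L|\xi^\perp|^2,\qquad K:=\big\{\xi\ \big|\ \xi^\perp=0,\ |z_1|=|z_2|=|z_3|=1,\ z_1z_2z_3=1\big\}.
\]
All gradients $\nabla V_\lam$ take their values in $K$. A \emph{mixed form} in $w\in\CC^3$ is a linear combination, with coefficients in $[-2,2]$, of the twelve products of a real or imaginary part of $w_i$ with a real or imaginary part of $w_j$, $i<j$.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
We write $z=z(\xi)$ and $w=z(\eta)$. For each $L\geq1$, we construct an integrand $\tilde W$ such that
\begin{align}
 \tilde W(\xi+\eta)-\tilde W(\xi)-D\tilde W(\xi):\eta&\geq c_0|\eta|_L^2-b_\xi(w)&&\text{for all }\xi,\eta,\label{ineq1}\\
 D\tilde W(\xi+\eta):\eta&\geq c_0|\eta|_L^2-\tilde b_\xi(w)&&\text{for }\xi\in K\text{ and all }\eta .\label{ineq2}
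\end{align}
Here, with $\cE:=\{|\xi|_L\leq R_0\}$, the mixed forms are $b_\xi(w):=\frac23S(z,w)$ for $\xi\in\cE$, $b_\xi:=0$ for $\xi\notin\cE$, and $\tilde b_\xi(w):=S(z,w)+\alpha S_0(\bar zw)$.

\textbf{(i) The integrand on $\cE$.} Choose $h\in C^\infty(\RR)$ with $h'\geq1-c_0$, $h''\geq0$ and $h'(\frac32)=h''(\frac32)=1$. Choose $\omega\in C_0^\infty(\{|z|<1\})$ with $D\omega(0)\neq0$ and $|D^2\omega|\leq c_0$. Define
\[
 U(\xi):=h\big(\tfrac12|\xi|_L^2\big)+\omega(z)-\pi(z).
\]
Then $DU(0)\neq0$. For $\xi\in K$ and $w':=\bar zw$, we have $D\pi(z)w=\re\sum_jw_j'$ and $D^2\pi(z)[w,w]=\re\big[(\sum_jw_j')^2-\sum_j(w_j')^2\big]$. Hence, for $\xi\in K$,
\begin{equation}\label{hess}
 DU(\xi)=0,\qquad D^2U(\xi)[\eta,\eta]=L|\eta^\perp|^2+2|\re w'|^2+\Big(\im\sum_jw_j'\Big)^2 .
\end{equation}
The Hessian of $U+\pi$ is everywhere at least $(1-2c_0)|\eta|_L^2$. Let $\xi,\xi+\eta\in\cE$. Then $\frac13S(z+w,w)\leq\frac{11}{30}|w|^2$ by Lemma~\ref{lem:cubic}, and $\frac12-c_0-\frac{11}{30}\geq c_0$. So \eqref{expand} gives \eqref{ineq1} for $U$. If $\xi\in K$, then $S(z+w,w)=S(\one+w',w')$ and $|\one+w'|\leq R_0$. So \eqref{expand} and Lemma~\ref{lem:cubic} give \eqref{ineq2} for $U$.

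\textbf{(ii) Extension.} Fix $\sqrt3<R_1<R_2<R_0$. Let $h_1$ be smooth and convex, with $h_1=0$ on $(-\infty,R_1^2]$ and $h_1'=1$ on $[R_2^2,\infty)$. Let $h_2$ be smooth and convex, with $h_2(t)=|t|$ for $|t|\geq1$. Put
\[
 \Psi_1:=h_1(|\xi|_L^2),\quad\Psi_2:=2L(|\xi|^2-R_1^2)-1,\quad\Psi:=\tfrac12\big(\Psi_1+\Psi_2+h_2(\Psi_1-\Psi_2)\big).
\]
The Hessian of $\Psi$ dominates a convex combination of those of $\Psi_1$ and $\Psi_2$. Thus $\Psi$ is convex, and $D^2\Psi\geq2$ on $\{|\xi|_L\geq R_2\}$. Moreover, $\Psi=0$ on $\{|\xi|_L\leq R_1\}$, and $\Psi=\Psi_2$ outside a compact set. With $\vartheta\in C_0^\infty(\RR^{6\times N})$ equal to $1$ near $\cE$, let
\[
 \tilde W:=\Lambda\Psi+\vartheta U,\qquad\Lambda>0 .
\]
This function coincides with $U$ near $K\cup\{0\}$. If $\xi,\xi+\eta\in\cE$, then \eqref{ineq1} and \eqref{ineq2} follow from (i) and the convexity of $\Psi$. If one of the two points lies outside $\cE$, the set of $t\in[0,1]$ with $|\xi+t\eta|_L\geq R_2$ has measure at least $c_1:=(R_0-R_2)/(R_0+R_2)$. By Taylor's formula, the left hand sides of \eqref{ineq1} and \eqref{ineq2} are then at least $(\Lambda c_1^2-C)|\eta|^2$, while the right hand sides are at most $C|\eta|^2$. Here $C$ is independent of $\Lambda$, so both inequalities hold for large $\Lambda=\Lambda(L)$. After addition of a constant, $W:=\tilde W/(4L\Lambda)$ satisfies \eqref{W0}.

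\textbf{(iii) Polyconvexity.} Let $\eta'\in\RR^N$ be the real or imaginary part of $\eta_i$, and let $\eta''$ be the real or imaginary part of $\eta_j$, $i\neq j$. Since $k_i\cdot k_j=-\frac12$,
\[
 (\eta'\cdot k_i)(\eta''\cdot k_j)-(\eta'\cdot k_j)(\eta''\cdot k_i)=\tfrac34(\eta'\cdot k_i)(\eta''\cdot k_j)+O(|\eta||\eta^\perp|).
\]
Hence every mixed form in $w$ differs from a linear combination of $2\times2$ minors of $\eta$ by at most $CL^{-1/2}|\eta|_L^2$, with an absolute constant $C$. For large $L$, \eqref{ineq1} thus shows that $\tilde W-\frac{c_0}2|\cdot|^2$ is supported from below, at every point, by an affine function of the minors. It is therefore polyconvex, cf.~\cite[Theorem 5.6]{Da}.

\textbf{(iv) Proof of \eqref{W2}.} Integrate \eqref{ineq2} with $\xi=\nabla V_\lam(x)$ and $\eta=\nabla\phi(x)$. The coefficients of $\tilde b_{\nabla V_\lam(x)}$ are bounded in $C^1(\Ob)$, locally uniformly in $\lam$. Lemma~\ref{lem:cc} gives
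\[
 \int D\tilde W(\nabla V_\lam+\nabla\phi):\nabla\phi\,d\mu\geq\big(c_0-24C_*L^{-1/4}\big)\int|\nabla\phi|_L^2\,d\mu-C\|\phi\|^2 .
\]
As $c_0$ and $C_*$ are absolute constants, \eqref{W2} holds for a large $L$ which does not depend on $\Omega$.

\textbf{(v) Proof of \eqref{W1}.} By \eqref{hess}, $I'(V_\lam)=0$ and $I''(V_\lam)[\phi,\phi]\geq0$. Equality holds if and only if
\[
 \nabla\phi_j=i\beta_j\,e^{i(sk_j\cdot x+\theta_j)}k_j\quad\text{with real functions $\beta_j$ such that }\beta_1+\beta_2+\beta_3=0 .
\]
By \eqref{tangent}, this is the case for $\phi\in T_\lam$. Conversely, suppose that it holds. The derivatives of $\phi_j$ orthogonal to $k_j$ vanish, and hence so do those of $\partial_{k_j}\phi_j$ and of $\beta_j$. Thus $\nabla\beta_j=\omega_jk_j$ with distributions $\omega_j$, and $\nabla\omega_j$ is again parallel to $k_j$. From $\sum_j\omega_jk_j=0$ we get $\omega_1=\omega_2=\omega_3$. The gradient of this distribution is parallel to both $k_1$ and $k_2$, so the distribution is a constant $\dot s$. Therefore $\beta_j=\dot s\,k_j\cdot x+\dot\theta_j$ with $\sum_j\dot\theta_j=0$, and $\phi\in T_\lam$ by \eqref{tangent}.
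\end{proof}

\section{Coercive systems without weak solutions}\label{sec:sys}

From now on, $W$ is the integrand of Theorem~\ref{thm:W}. For $M=6+d$, $d\geq1$, we write $u=(v,y)\in\RR^6\times\RR^d$ and define
\[
 W_M(\nabla u):=W(\nabla v)+\tfrac12|\nabla y|^2 .
\]
Then $W_M$ is strongly polyconvex, and $W_M-\frac12|\cdot|^2\in C_b^\infty$. Each $g\in C_b^\infty(\Ob\times\RR^7;\RR^7)$ determines an operator $F_g:X\to X'$,
\[
 F_g(u)[\zeta]:=\int DW_7(\nabla u):\nabla\zeta+\big(mu-g(x,u)\big)\cdot\zeta\,d\mu .
\]
It is globally Lipschitz and coercive, $F_g(u)[u]\geq c\|u\|_X^2-C$. In case (N), $F_g(u)=0$ is the weak form of \eqref{introBVP}.

\begin{thm}\label{thm:nosol}
Let $N\geq2$ and let $\Omega\subset\RR^N$ be a bounded smooth domain. In both cases \textup{(N)} and \textup{(D)}, there is a $g\in C_b^\infty(\Ob\times\RR^7;\RR^7)$ such that $F_g(u)=0$ has no solution $u\in X$.
\end{thm}

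\begin{cor}[Failure of continuation]\label{cor:degree}
There is an affine family $g_\tau\in C_b^\infty$, $\tau\in[0,1]$, such that
\begin{enumerate}
\item $F_{g_\tau}(u)[u]\geq c\|u\|_X^2-C$, uniformly in $\tau$;
\item $F_{g_0}$ has exactly one zero, which is smooth and has a coercive linearization;
\item $F_{g_1}$ has no zero.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:degree}~
\begin{enumerate}
\item The corollary rules out any degree for the operators $F_g$, even modulo $2$, which is invariant under uniformly coercive homotopies, vanishes in the absence of zeros, and is nonzero in the situation (ii).
\item The lack of properness is explicit. The functions $u_n:=(v_n,0)$, with $v_n=V_{(n,0,0)}$, are bounded in $W^{1,\infty}$ and have no convergent subsequence in $X$. For the $g$ constructed below, $F_g(u_n)\to0$ in $X'$, because $I'(v_n)=0$, $v_n\to0$ uniformly and $g(\cdot,0)=0$.
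\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:nosol} and Corollary~\ref{cor:degree}]
Take $\Gamma$, $Z$, $R$ and $\eps_0$ from Theorem~\ref{thm:pass}, and let $0<\eps<\sqrt m$. Let $P_1(y)$ be a smooth nondecreasing function of $|y|$ which vanishes for $|\eps y|\leq R+1$ and equals $\frac12(m-\eps^2)|y|^2$ for large $|y|$. Define $g$ by
\[
 mu-g(x,u):=\big(D_v\Gamma(x,v,\eps y),\ P_1'(y)-\eps\,\partial_t\Gamma(x,v,\eps y)\big).
\]
The minus sign in the last component turns the concave term $-\frac12t^2$ of $\Gamma$ into a coercive one, and $g\in C_b^\infty$.

Suppose that $F_g(v,y)=0$, and let $\rho:=\eps y$. The first six equations are \eqref{P1}. The last one is of the form considered in Lemma~\ref{lem:X}, with $h=\eps\,\partial_t\Gamma(\cdot,v,\rho)-P_1'(y)$. Where $|\rho|>R$, we have $hy\leq-\eps^2y^2<0$. Hence $|\rho|\leq R$ and $P_1'(y)=0$. Lemma~\ref{lem:X}\,(ii) now yields \eqref{P2} and
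\[
 \osc\rho\leq C\eps^2\|\partial_t\Gamma(\cdot,v,\rho)\|_{L^q(\mu)} .
\]
Since $\partial_t\Gamma$ is bounded for $|t|\leq R$, this implies \eqref{P3} if $\eps$ is small, contradicting Theorem~\ref{thm:pass}.

For the corollary, replace $Z$ by $\tau Z$. At $\tau=0$ the system decouples. Proposition~\ref{prop:well} gives $v=v_*$, and testing the last equation with $y$ gives $y=0$. The linearization at this solution is the coercive form $J''(v_*)[\phi,\phi]+\|\nabla\zeta\|^2+\eps^2\|\zeta\|^2$.
\end{proof}

\section{Variational problems with prescribed critical points}\label{sec:var}

For $G\in C_b^\infty(\Ob\times\RR^M)$ we consider
\[
 E(u):=\int W_M(\nabla u)+\frac m2|u|^2+G(x,u)\,d\mu,\qquad u\in X .
\]
This functional is coercive and has a globally Lipschitz derivative. In case (N), it is a constant multiple of \eqref{introE}. If $E'$ is proper on closed bounded sets, $E$ satisfies the Palais--Smale condition, and two minimizers force a third critical point \cite{PS}. Without properness, no relation of this kind remains.

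\begin{thm}\label{thm:morse}
Let $N\geq2$ and let $\Omega\subset\RR^N$ be a bounded smooth domain. In both cases \textup{(N)} and \textup{(D)}, the following holds.
\begin{enumerate}
\item For $M=7$, there is a $G\in C_b^\infty$ such that $E$ has exactly two critical points in $X$. Both are smooth, nondegenerate global minimizers.
\item Let $d\geq2$ and $M=6+d$, and let $M_0\geq1$ and $M_1,\dots,M_d\geq0$ be arbitrary integers. There is a $G\in C_b^\infty$ such that $E$ has exactly $M_0+\dots+M_d$ critical points in $X$. All of them are smooth and nondegenerate, exactly $M_k$ have Morse index $k$, and those of index $0$ are global minimizers.
\end{enumerate}
\end{thm}

\subsubsection*{Proof of Theorem~\ref{thm:morse}}

We transplant a finite-dimensional function to $X$ and delete its unwanted critical points. Call $f\in C^\infty(\RR^d)$ a \emph{model function} if $f(Y)=\frac12|Y|^2$ outside a compact set, all local minima of $f$ are global, and near each critical point $p$,
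\begin{equation}\label{normalform}
 f(Y)=f(p)-\frac12\sum_{i\leq k}(Y_i-p_i)^2+\frac12\sum_{i>k}(Y_i-p_i)^2
\end{equation}
for some $k$, the index of $p$. Such a function has finitely many critical points.

\begin{prop}\label{prop:delete}
Let $f$ be a model function on $\RR^d$, and let $\Sigma$ be a set of critical points of $f$ containing all those of index $0$. Then there are $G\in C_b^\infty(\Ob\times\RR^{6+d})$ and $c>0$ such that the critical points of $E$ are precisely the functions $(v_*,cp)$, $p\in\Sigma$. Each is nondegenerate, has the same index as $p$, and is a global minimizer if this index is $0$.
\end{prop}

\begin{proof}
Choose $r_0>0$ such that the closed balls of radius $2r_0$ around the critical points are disjoint and \eqref{normalform} holds on them. Let $B_{r_1}(0)$ contain these balls and the set where $f\neq\frac12|\cdot|^2$. Take $\vartheta\in C_0^\infty(B_{2r_0}(0))$ with $\vartheta=1$ on $B_{r_0}(0)$. For $T\geq1$, let $f_T(Y):=T^2f(Y/T)$ and
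\[
 \Phi(x,v,Y):=f_T(Y)+\sum_{p\notin\Sigma}\vartheta\Big(\frac YT-p\Big)Z(x,v,Y_1-Tp_1),
\]
where the sum runs over the critical points to be deleted. The quantities $|\Phi-f_T|$, $|D_Y\Phi-Df_T|$ and $|D^2f_T|$ are bounded independently of $T$. Below, $T$ is first chosen large and then $\eps\in(0,\sqrt m)$ small. Let $P_1(y)$ be a smooth nondecreasing function of $|y|$ which vanishes for $|\eps y|\leq Tr_1+1$ and equals $\frac12(m-\eps^2)|y|^2$ for large $|y|$. We define $G\in C_b^\infty$ by requiring that
\begin{equation}\label{Esplit}
 E(v,y)=J(v)+\int\tfrac12|\nabla y|^2+\Phi(x,v,\eps y)+P_1(y)\,d\mu ,
\end{equation}
that is, $G:=\Gamma_0(x,v)+\Phi(x,v,\eps y)+P_1(y)-\frac m2|u|^2$.

Let $(v,y)$ be a critical point and $Y:=\eps y$. By Lemma~\ref{lem:X}\,(iii), $|Y|\leq Tr_1$, and so
\begin{equation}\label{Yeq}
 (\nabla Y,\nabla\zeta)=-\eps^2\big(D_Y\Phi(\cdot,v,Y),\zeta\big)\quad\text{for every }\zeta\in X .
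\end{equation}
Lemma~\ref{lem:X}\,(ii) gives $\int D_Y\Phi\,d\mu=0$, as well as $\osc Y\leq1$ for small $\eps$. The mean value $\bar Y$ of $Y$ therefore satisfies $T|Df(\bar Y/T)|=|Df_T(\bar Y)|\leq C$, with $C$ independent of $T$ and $\eps$. If $T$ is large, it follows that $Y/T$ takes its values in $B_{r_0}(p)$ for a single critical point $p$ of $f$.

Suppose that $p\notin\Sigma$, and let $\rho:=Y_1-Tp_1$. Since $p$ has index at least $1$, we have $D_v(\Gamma_0+\Phi)=D_v\Gamma(x,v,\rho)$ and $\partial_{Y_1}\Phi=\partial_t\Gamma(x,v,\rho)$. Thus \eqref{P1} holds. For small $\eps$, Lemma~\ref{lem:X}\,(ii) applied to the first component of \eqref{Yeq} gives \eqref{P2} and \eqref{P3}. This contradicts Theorem~\ref{thm:pass}.

Hence $p\in\Sigma$, and the system decouples. Proposition~\ref{prop:well} yields $v=v_*$. By \eqref{normalform} and \eqref{Yeq}, each function $Y_i-Tp_i$ has mean zero and satisfies $\|\nabla Y_i\|^2\leq\eps^2\|Y_i-Tp_i\|^2$. For small $\eps$, it vanishes by Poincar\'e's inequality.

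Conversely, $(v_*,Tp/\eps)$ is a critical point for every $p\in\Sigma$. If $p$ has index $k$, the second variation there is
\[
 J''(v_*)[\phi,\phi]+\sum_{i\leq k}\big(\|\nabla\zeta_i\|^2-\eps^2\|\zeta_i\|^2\big)+\sum_{i>k}\big(\|\nabla\zeta_i\|^2+\eps^2\|\zeta_i\|^2\big).
\]
For small $\eps$, each term of the first sum is negative on nonzero constants and coercive on functions with mean zero. All other terms are coercive. So the form is nondegenerate with index $k$. Finally, $f>\min f$ on the closed balls of radius $2r_0$ around the deleted points. For large $T$, this gives $\Phi\geq T^2\min f$ everywhere. By \eqref{Esplit}, $E\geq J(v_*)+T^2\min f$, with equality at the critical points of index $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morse}]
For (i), take an even model function on $\RR$ with two minima and one local maximum, and delete the maximum. For (ii), start from $\frac12|Y|^2$. Near regular points, insert $M_0-1$ pairs of nondegenerate critical points with indices $0$ and $1$, and sufficiently many pairs with indices $k$ and $k+1$ for each $k=1,\dots,d-1$, as in \cite[Lemma 8.2]{Mi}. This produces exactly $M_0$ local minima and at least $M_k$ critical points of index $k$. By the Morse lemma and the extension theorem for germs of orientation preserving diffeomorphisms \cite{Pa}, we can achieve \eqref{normalform} by composing with a diffeomorphism which is the identity outside small balls around the critical points. Subtracting radially nonincreasing bump functions which are constant near their centers, we lower all local minima to a common level without creating critical points. The result is a model function, and Proposition~\ref{prop:delete} removes the surplus critical points.
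\end{proof}

\section{The Dirichlet problem}\label{sec:dir}

It remains to translate case (D) into a problem in $W_0^{1,2}$. With $a$ as in (D) and $W_M^c:=W_M-\frac12|\cdot|^2$, let
\[
 \hat W_M(x,u,\xi):=\frac12|\xi|^2+a(x)^2\,W_M^c\Big(\frac\xi{a(x)}-\frac{u\otimes\nabla a(x)}{a(x)^2}\Big).
\]
This function is smooth for $x\in\Omega$ and continuous up to $\partial\Omega$. It differs from $a^2W_M(\xi/a-u\otimes\nabla a/a^2)$ by an affine function of $\xi$. Hence it is strongly polyconvex in $\xi$, uniformly in $(x,u)$. Moreover, $D_\xi\hat W_M-\xi$, $D_\xi^2\hat W_M$ and $D_u\hat W_M$ are bounded.

\begin{thm}\label{thm:dir}
Let $N\geq2$ and let $\Omega\subset\RR^N$ be a bounded smooth domain.
\begin{enumerate}
\item There is a bounded continuous $\hat g:\Ob\times\RR^7\to\RR^7$, smooth for $x\in\Omega$ and uniformly Lipschitz in $u$, such that
\[
 -\Div D_\xi\hat W_7(x,u,\nabla u)+D_u\hat W_7(x,u,\nabla u)=\hat g(x,u)
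\]
has no weak solution in $W_0^{1,2}(\Omega;\RR^7)$.
\item Both assertions of Theorem~\ref{thm:morse} hold for the functionals
\[
 \int_\Omega\hat W_M(x,u,\nabla u)+\hat G(x,u)\,dx,\qquad u\in W_0^{1,2}(\Omega;\RR^M),
\]
with suitable functions $\hat G$ which are smooth for $x\in\Omega$ and for which $\hat G$, $D_u\hat G$ and $D_u^2\hat G$ are bounded.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{ground}, multiplication by $a$ is an isomorphism $X\to W_0^{1,2}$, and
\[
 \int_\Omega\hat W_M\big(x,au,\nabla(au)\big)\,dx=\int W_M(\nabla u)+\frac m2|u|^2\,d\mu\qquad\text{for }u\in X .
\]
Take $\hat g(x,u):=a\,g(x,u/a)$ and $\hat G(x,u):=a^2G(x,u/a)$, with $g$ and $G$ from case (D) of Theorems~\ref{thm:nosol} and~\ref{thm:morse}.
\end{proof}

\begin{rem}
The coefficient $Q:=D_\xi\hat W_M$ is uniformly Lipschitz in $\xi$, and
\[
 |Q(x,u_1,\xi)-Q(x,u_2,\xi)|\leq C\min\big\{a,\,|u_1-u_2|/a\big\}\leq C|u_1-u_2|^{1/2}.
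\]
For $N\geq3$, the operators of Theorem~\ref{thm:dir} therefore satisfy the hypotheses of \cite[Section~4]{KL}, with both growth exponents equal to $2$. By Remark~\ref{rem:degree}\,(ii), properness already fails along sequences bounded in $W^{1,\infty}$. These belong to the first of the five alternatives in \cite[Theorem~4.5]{KL}. Oscillation alone is thus enough to destroy existence, without concentration or loss of mass at infinity.
\end{rem}

\appendix
\section{Compensated compactness up to the boundary}

In the interior, the following estimate is a quantitative form of the div--curl lemma of Murat and Tartar \cite{Ta}. It persists at a free boundary because $\partial\Omega$ cannot be orthogonal to two of the vectors $k_j$ at the same point. For a real-valued $\phi\in X$, a unit vector $k$ and $L\geq1$, let
\[
 [\phi]_k^2:=\|\partial_k\phi\|^2+L\,\|\nabla\phi-k\,\partial_k\phi\|^2 .
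\]

\begin{lem}\label{lem:cc}
There is an absolute constant $C_*$ such that the following holds in both cases \textup{(N)} and \textup{(D)}. Let $k,l$ be two distinct vectors among $k_1,k_2,k_3$, let $L\geq1$, and let $b\in C^1(\Ob)$ with $|b|\leq1$. Then
\[
 \Big|\int b\,\partial_k\phi\,\partial_l\psi\,d\mu\Big|\leq C_*L^{-1/4}\big([\phi]_k^2+[\psi]_l^2\big)+C\big(\|\phi\|^2+\|\psi\|^2\big)
\]
for all real-valued $\phi,\psi\in X$, where $C$ depends only on $\Omega$, $L$ and a bound for $\|b\|_{C^1}$.
\end{lem}

\begin{proof}
By density, we may assume that $\phi,\psi\in C^\infty(\Ob)$. Terms bounded by $C(\|\phi\|\|\psi\|_X+\|\psi\|\|\phi\|_X)$ are called lower order terms. By Young's inequality, they are absorbed by the right hand side.

\textbf{(i) Localization.} Let $\sum_n\vartheta_n^2=1$ be a finite smooth partition of unity on $\Ob$, subordinate to small balls. Up to lower order terms, the integral equals $\sum_n\int\partial_k(b\vartheta_n\phi)\,\partial_l(\vartheta_n\psi)\,d\mu$. Moreover, $\sum_n[b\vartheta_n\phi]_k^2\leq2[\phi]_k^2+C\|\phi\|^2$, and similarly for $\psi$. It therefore suffices to consider $b=1$ and smooth functions supported in a sufficiently small ball around a point $x_0\in\Ob$.

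For a unit vector $\tau\perp k$, let $\cJ:=\partial_k\phi\,\partial_\tau\psi-\partial_\tau\phi\,\partial_k\psi$. We have
\[
 \|\partial_\tau\phi\|\leq L^{-1/2}[\phi]_k,\qquad\|\partial_\tau\psi-(\tau\cdot l)\partial_l\psi\|\leq L^{-1/2}[\psi]_l,
\]
and hence
\[
 \Big|\int\cJ-(\tau\cdot l)\,\partial_k\phi\,\partial_l\psi\,d\mu\Big|\leq2L^{-1/2}[\phi]_k[\psi]_l .
\]
It remains to estimate $\int\cJ\,d\mu$ for some $\tau$ with $|\tau\cdot l|\geq\frac13$. If the ball is compactly contained in $\Omega$, or if we are in case (D), integration by parts gives
\begin{equation}\label{parts}
 \int\cJ\,d\mu=-2\int_\Omega a\phi\,\big(\partial_ka\,\partial_\tau\psi-\partial_\tau a\,\partial_k\psi\big)\,dx .
\end{equation}
For $x_0\in\Omega$ this is a lower order term, and we take $\tau$ parallel to the projection $l'$ of $l$ onto $k^\perp$. Note that $|l'|=\sqrt3/2$.

\textbf{(ii) Choice of $\tau$ at the boundary.} Let $\nu$ be the inner normal at $x_0\in\partial\Omega$. The lines spanned by $k$ and $l$ meet at an angle of $60^\circ$. After exchanging $(k,\phi)$ and $(l,\psi)$ if necessary, the projection $\nu'$ of $\nu$ onto $k^\perp$ thus has length at least $\frac12$. Choose the sign so that $\pm l'\cdot\nu'\geq0$, and let $\tau$ bisect the angle between $\nu'$ and $\pm l'$. Then $\tau\cdot\nu>\frac13$ and $|\tau\cdot l|>\frac13$.

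\textbf{(iii) Case (N).} Near $x_0$, the domain is $\{x'+t\tau\mid x'\perp\tau,\ t>\gamma(x')\}$ for a smooth $\gamma$ with $|\nabla\gamma|\leq3$. Let $\tilde\phi(x',t):=\phi(x'+(t+\gamma(x'))\tau)$, and define $\tilde\psi$ in the same way. Then $\partial_t\tilde\phi=\partial_\tau\phi$ and $\partial_k\tilde\phi=\partial_k\phi+\partial_k\gamma\,\partial_\tau\phi$. This change of variables preserves the Lebesgue measure and the expression $\cJ$. Hence
\[
 \int_\Omega\cJ\,dx=-\int_{\{t=0\}}\tilde\psi\,\partial_k\tilde\phi\,dx' .
\]
Let $\hat\phi(\omega,t)$ be the unitary Fourier transform of $\tilde\phi$ in $x'$. Since $|\hat\phi(\omega,0)|^2\leq2\int_0^\infty|\hat\phi||\partial_t\hat\phi|\,dt$, we have
\[
 \int|\omega\cdot k|\,|\hat\phi(\omega,0)|^2\,d\omega\leq2\|\partial_k\tilde\phi\|_{L^2}\|\partial_t\tilde\phi\|_{L^2},
\]
and the same holds for $\psi$. As $a$ is constant, Plancherel's theorem and the Cauchy--Schwarz inequality give
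\[
 \Big|\int\cJ\,d\mu\Big|\leq2\Big(4[\phi]_k\cdot L^{-1/2}[\phi]_k\cdot4[\psi]_l\cdot[\psi]_l\Big)^{1/2}=8L^{-1/4}[\phi]_k[\psi]_l .
\]

\textbf{(iv) Case (D).} By Hopf's lemma, $\nabla a(x_0)=\alpha\nu$ with $\alpha>0$. On a small ball, $|\nabla a|\leq2\alpha$ and $\partial_\tau a\geq\alpha/3$. Therefore
\[
 \frac\alpha3\int_\Omega\phi^2\,dx\leq\int_\Omega\phi^2\,\partial_\tau a\,dx=-2\int_\Omega a\phi\,\partial_\tau\phi\,dx\leq2\|\phi\|_{L^2(dx)}\|\partial_\tau\phi\| ,
\]
that is, $\alpha\|\phi\|_{L^2(dx)}\leq6L^{-1/2}[\phi]_k$. By \eqref{parts},
\[
 \Big|\int\cJ\,d\mu\Big|\leq4\alpha\|\phi\|_{L^2(dx)}\|\nabla\psi\|\leq24L^{-1/2}[\phi]_k[\psi]_l .\qedhere
\]
\end{proof}

\end{document}
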